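# A short proof that $n$ points in the plane contain $\Omega(n^{1/3})$ points with distinct distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemen, Führer and Roche-Newton proved that every set of $n$ points in the plane has a subset of size $\Omega(n^{1/3})$ in which all distances are distinct. Their proof combines a four-stage refinement of the point set with a hypergraph colouring theorem of Li and Postle. We give a short proof that needs neither. It uses the Guth–Katz bound once, the point–circle incidence bound once, and elementary probability.

## 1. Introduction

Write $|ab|$ for the Euclidean distance between $a$ and $b$. A finite set $S\subset\mathbb R^2$ is a *distance Sidon set* if its $\binom{|S|}{2}$ pairs of distinct points all have different distances. Logarithms are natural, and $A\ll B$ means $A\le CB$ for an absolute constant $C$.

**Theorem 1** (Clemen, Führer and Roche-Newton [5]). *Every set $P$ of $n$ points in $\mathbb R^2$ contains a distance Sidon set of size $\gg n^{1/3}$.*

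The problem is due to Erdős. Lefmann and Thiele [9] obtained $\Omega(n^{1/4})$ in general and $\Omega(n^{1/3})$ for the square grid. Charalambides [4] obtained $\Omega((n/\log n)^{1/3})$ in general, by random deletion and the Guth–Katz bound. Theorem 1 removes this logarithm. To my knowledge it is the best lower bound known, and [5] contains its only previous proof. In the other direction, Lee, Pohoata and Zhu [8] found sets with no distance Sidon subset of size $n^{1/2-\delta}$, for a fixed $\delta>0$.

### Results used

We quote only the following two standard estimates. Both are also quoted in [5].

**Theorem A** (Guth and Katz [7]). *A set $P$ of $n\ge2$ points in the plane has $\ll n^3\log n$ quadruples $(a,b,a',b')\in P^4$ with $|ab|=|a'b'|$.*

**Theorem B** (Marcus and Tardos [11], sharpening Aronov and Sharir [3]). *The number of incidences between $n\ge 2$ points and $t$ circles in the plane is*
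$$\ll n^{2/3}t^{2/3}+n^{6/11}t^{9/11}(\log n)^{2/11}+n+t.$$

With these estimates, plain deletion gives only Charalambides's bound. The step that removes the logarithm is imported from Li and Postle [10] in [5]. Here it is proved in full.

### What is new

The contribution is the proof, which simplifies both halves of the argument in [5].

**The geometry.** The proof in [5] treats isosceles triangles, rich perpendicular bisectors, popular distances and rich circles separately. It refines $P$ four times and builds a hypergraph with edges of three sizes. We replace this by one observation: few pairs $(a,b)$ have more than $n^{0.3}$ points of $P$ on the circle with centre $a$ through $b$. Once these pairs are set aside, the remaining counts are immediate. We need no bisectors, no unit distance bound, and no separate lemma on isosceles triangles or popular distances.

**The logarithmic gain.** We replace the Li–Postle theorem by Lemma 2, whose proof is three applications of Jensen's inequality to one explicit random set.

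Bounds of the type in Lemma 2 go back to Ajtai, Komlós, Pintz, Spencer and Szemerédi [1]. Local resampling of a random independent set is due to Shearer [12] and Alon [2]. Verstraete and Wilson [13] extended it to hypergraphs by penalising partly filled edges, and we use their idea. We shorten their analysis by choosing a product weight and by resampling just one vertex from each edge through a given vertex. Removing short cycles by random sampling, as we do in Section 3, follows Duke, Lefmann and Rödl [6].

## 2. An inequality for independent sets

A set of vertices of a hypergraph is *independent* if it contains no edge. A hypergraph is *linear* if any two edges share at most one vertex. A *triangle* consists of three edges whose pairwise intersections are three distinct single vertices.

**Lemma 2.** *Consider a linear, triangle-free, $4$-uniform hypergraph with $N\ge1$ vertices and $m$ edges, whose largest independent set has size $\alpha$. For every $0<p\le 1/2$,*
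$$pN\log\frac{N}{2\alpha}\;\le\;16\,\alpha\log(N+1)+32\,p^4m .$$

*Proof.* We use the inequalities $1-t\le \exp(-t)$ for all $t$, and $1-t\ge\exp(-2t)$ for $0\le t\le 3/4$. For a set $I$ of vertices put
$$w(I)=\prod_{e}\bigl(1-p^{|e\setminus I|}\bigr),\qquad U(I)=\sum_e p^{|e\setminus I|},$$
where $e$ runs over the edges. The weight $w(I)$ is positive if $I$ is independent and zero otherwise. Choose $I$ at random with probability $w(I)/Z$, where $Z=\sum_J w(J)$.

Adding a vertex to a set never increases its weight. Hence:

$(\ast)$ *Each vertex lies in $I$ with probability at most $1/2$, even after conditioning on the status of any other vertices.*

We show that $U$ is small on average if $\alpha$ is small, and that $I$ is large on average if $U$ is small.

**Step 1: an upper bound for $\mathbb E\,U$.** There are at most $(N+1)^\alpha$ independent sets, and each satisfies $w(I)\exp U(I)\le1$. Also $Z\ge w(\emptyset)=(1-p^4)^m\ge\exp(-2p^4m)$. By Jensen's inequality,
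$$\mathbb E\,U\le\log\mathbb E\exp U\le\log\frac{(N+1)^\alpha}{Z}\le\alpha\log(N+1)+2p^4m. \tag{1}$$

**Step 2: a lower bound for $\mathbb P(x\in I)$.** Fix a vertex $x$. For each edge $e\ni x$ put $y_e=p^{|e\setminus(I\cup\{x\})|}$, and let $Y_x=\sum_{e\ni x}y_e$. Adding $x$ to $I$ changes the factor of each edge $e\ni x$ to $1-y_e$ and leaves the other factors of $w$ unchanged. So $w(I\cup\{x\})\ge w(I)\prod_{e\ni x}(1-y_e)$. Summing over the sets $I\not\ni x$ and using $(\ast)$ gives
$$\mathbb P(x\in I)\ge\frac12\,\mathbb E\Bigl[\,\prod_{e\ni x}(1-y_e)\Bigm|x\notin I\Bigr]. \tag{2}$$

From each edge $e\ni x$ pick a vertex $a_e\neq x$, and let $W$ be the set of these vertices. By linearity the $a_e$ are distinct, and $e\cap W=\{a_e\}$ for each $e\ni x$. An edge avoiding $x$ cannot contain two of them, say $a_e$ and $a_f$, since it would form a triangle with $e$ and $f$. Thus *every edge contains at most one vertex of $W$.*

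Condition on $I\setminus W$. Each factor of $w(I)$ now depends on at most one of the events $\{a_e\in I\}$, so these events are conditionally independent. The variable $y_e$ depends only on whether $a_e\in I$. It is always at most $1$, and it is at most $p\le 1/2$ when $a_e\notin I$. By $(\ast)$, its conditional mean is at most $3/4$. Therefore
$$\mathbb E\Bigl[\,\prod_{e\ni x}(1-y_e)\Bigm|I\setminus W\Bigr]=\prod_{e\ni x}\bigl(1-\mathbb E[y_e\mid I\setminus W]\bigr)\ge\exp\bigl(-2\,\mathbb E[Y_x\mid I\setminus W]\bigr).$$
The event $x\notin I$ is determined by $I\setminus W$ and has probability at least $1/2$, and $Y_x\ge0$. So (2) and Jensen's inequality give
$$\mathbb P(x\in I)\ge\tfrac12\exp\bigl(-2\,\mathbb E[Y_x\mid x\notin I]\bigr)\ge\tfrac12\exp(-4\,\mathbb E\,Y_x). \tag{3}$$

**Step 3: summing over $x$.** Each edge $e$ contributes at most $p^{|e\setminus I|-1}$ to $Y_x$ for each of its four vertices $x$. Hence $\sum_xY_x\le4U/p$. By (3) and Jensen's inequality,
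$$\alpha\ge\mathbb E|I|=\sum_x\mathbb P(x\in I)\ge\frac N2\exp\Bigl(-\frac{16\,\mathbb E\,U}{pN}\Bigr).$$
Take logarithms and apply (1). $\square$

## 3. Proof of Theorem 1

A single point is a distance Sidon set, so we may assume that $n$ is large. Put $K=n^{0.3}$.

### Rich pairs

Call a pair of distinct points of $P$ *rich* if a circle centred at one of them and passing through the other contains more than $K$ points of $P$. By definition:

$(\dagger)$ *Given $a\in P$ and $d>0$, there are at most $K$ points $b\in P$ such that $|ab|=d$ and $\{a,b\}$ is not rich.*

Consider the circles that are centred in $P$ and contain more than $K$ points of $P$, and let $R$ be their number of incidences with $P$. There are at most $R$ rich pairs, and at most $R/K$ such circles. Theorem B gives
$$R\ll n^{2/3}(R/K)^{2/3}+n^{6/11}(R/K)^{9/11}(\log n)^{2/11}+n+R/K .$$
For large $n$ the last term is absorbed into the left side. Solving for $R$ gives
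$$R\ll \frac{n^2}{K^2}+\frac{n^3\log n}{K^{9/2}}+n\ll n^{1.65}\log n .$$

### The hypergraph and its obstacles

Let $H$ be the $4$-uniform hypergraph on $P$ whose edges are the $4$-sets that contain no rich pair and can be split into two pairs of equal length. By Theorem A, it has $M\ll n^3\log n$ edges.

Any three points lie in at most $3K$ edges. Indeed, the fourth point is paired with one of the three, at the distance determined by the other two, so $(\dagger)$ applies. It follows that any two points lie in at most $3nK$ edges.

Call a point *heavy* if it lies in more than $D=n^{2.01}$ edges. An *obstacle* is the point set of one of the following configurations.

| Obstacle | Size $k$ | Number, up to a constant factor | $(2k+1)/3$ |
|---|---|---|---|
| heavy point | 1 | $M/D\ll n^{0.99}\log n$ | $1$ |
| rich pair | 2 | $R\ll n^{1.65}\log n$ | $1.66\ldots$ |
| isosceles triple with no rich pair | 3 | $n^2K=n^{2.3}$ | $2.33\ldots$ |
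| two edges sharing exactly three points | 5 | $MK\ll n^{3.3}\log n$ | $3.66\ldots$ |
| two edges sharing exactly two points | 6 | $M\cdot nK\ll n^{4.3}\log n$ | $4.33\ldots$ |
| triangle of $H$ with no heavy point | 9 | $M\cdot D\cdot nK\ll n^{6.31}\log n$ | $6.33\ldots$ |

Here an *isosceles triple* is a set of three distinct points $a,b,b'$, possibly collinear, with $|ab|=|ab'|$.

The first row holds because the degrees sum to $4M$, and the second was proved above. For the third, choose $a$ and $b$ and apply $(\dagger)$. For the fourth and fifth, choose one edge, then the shared points, then the other edge. For the sixth, choose one edge. Then choose a second edge through one of its points, in at most $4D$ ways. Finally choose one further point in each of these two edges and a third edge through both points, in at most $9\cdot3nK$ ways.

Comparing the last two columns, the number of obstacles of size $k$ is
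$$\ll n^{(2k+1)/3-0.01}\log n. \tag{4}$$

### Sampling

Put $s=n^{1/3}$ and $L=n^{0.001}$. Form $X\subset P$ by keeping each point independently with probability $\rho=Ln^{-2/3}$. Then $\mathbb E|X|=Ls$, and the expected number of edges inside $X$ is $\rho^4M\ll L^4s\log n$. By (4), the expected number of obstacles inside $X$ is
$$\ll\sum_{k\le9}\rho^k\,n^{(2k+1)/3-0.01}\log n=\sum_{k\le 9}L^{k-10}\,s\log n=o(s).$$
By the inequalities of Chebyshev and Markov, some outcome $X$ has at least $Ls/2+s$ points, contains at most $s$ obstacles, and contains at most $CL^4s\log n$ edges, where $C$ is an absolute constant.

Delete one point from each obstacle inside $X$, and call the remaining set $V$. The induced hypergraph $H[V]$ has
$$N\ge Ls/2\ \text{ vertices}\qquad\text{and}\qquad m\le CL^4s\log n\ \text{ edges}.$$
The set $V$ contains no obstacle. In particular it has no heavy point and no rich pair. Hence it has no isosceles triple at all, and $H[V]$ is linear and triangle-free.

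Every independent set of $H[V]$ is a distance Sidon set. Indeed, two different pairs in $V$ of equal length cannot share a point, since they would form an isosceles triple. So they are disjoint, and as $V$ has no rich pair, their union is an edge.

### Conclusion

Let $\alpha$ be the size of a largest independent set of $H[V]$. If $\alpha\ge s$ we are done. Otherwise, as $n$ is large,
$$\log\frac N{2\alpha}\ge\log\frac L4\ge\frac{\log n}{2000}.$$
Fix an absolute constant $0<c\le1/2$ with $32Cc^3\le1/8000$, and apply Lemma 2 with $p=c/L$. Since $pN\ge cs/2$ and $\log(N+1)\le2\log n$, we get
$$\frac{c\,s\log n}{4000}\le32\,\alpha\log n+32\,Cc^4s\log n\le 32\,\alpha\log n+\frac{c\,s\log n}{8000}.$$
The logarithms cancel, leaving $\alpha\ge cs/256000\gg n^{1/3}$. This proves Theorem 1. $\blacksquare$
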